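\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Bendable and Rigid Singular Points of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R45; Secondary 53A05, 53C24.}
\keywords{singular point, isometric deformation, rigidity, intrinsic invariant}

\begin{document}
\begin{abstract}
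A real analytic surface in $\R^3$ can be bent near any regular point where
its second fundamental form is not zero. We ask which isolated singular
points can be bent. We show that every singular point of \emph{fold type}
has isometric deformations with infinitely many parameters. This class
contains all of Mond's singularities $S_j$, $B_j$, $C_j$, $F_4$ whose
$2$-jets are not planar. We give a complete system of independent extrinsic
invariants for these points, and prove a realization theorem of
Janet--Cartan type for their metrics. Even the topological type turns out to
be extrinsic. In contrast, every point of corank two with a non-planar
$2$-jet is determined by its first fundamental form, and almost every
singular point with a given planar $2$-jet cannot be bent. Cross caps are
not treated here, and one further class of $2$-jets is left undecided.
\end{abstract}
\maketitle

\section{Introduction}
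Let $f:(\R^2,0)\to(\R^3,0)$ be a map germ with a singular point at the
origin. All germs are real analytic unless otherwise stated. We call the
$2$-jet of $f$ \emph{planar} if $f_u,f_v,f_{uu},f_{uv},f_{vv}$ do not span
$\R^3$ at the origin. When $df(0)$ has rank one, we use coordinates with
$f_v(0)=0$. Then exactly one of the following holds at the origin:
\begin{enumerate}
\item[(I)] $f$ is a cross cap: the rank is one, and $f_u,f_{uv},f_{vv}$ are
 linearly independent;
\item[(II)] the rank is one, the $2$-jet is not planar,
 $f_u\times f_{vv}\ne0$, and $f$ is not a cross cap;
\item[(III)] the rank is one, the $2$-jet is not planar, and
 $f_u\times f_{vv}=0$;
\item[(IV)] the rank is zero and the $2$-jet is not planar;
\item[(V)] the $2$-jet is planar.
\end{enumerate}
We say that $f$ is of \emph{fold type} if it belongs to (II) and its singular
point is isolated. In this case, rotate $\R^3$ so that $f_u(0)$ lies on the
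$x$-axis and $f_{vv}(0)$ in the $xy$-plane. Taking $x\circ f$ as the first
coordinate and applying the Morse lemma in the second, we obtain
\begin{equation}\label{eq:normal}
\begin{gathered}
 f(u,v)=\Bigl(u,\ y(u)+\frac{v^2}2,\ z(u,v)\Bigr),\qquad y(u)=O(u^2),\\
 z=\frac a2u^2+O(u,v)^3,\qquad z_v(u,0)=bu^k+O(u^{k+1}),
\end{gathered}
\end{equation}
where $ab\ne0$ and $k\ge2$. The simple singularities of Mond \cite{M} are
the cross cap, $S_j$, $B_j$, $C_j$, $F_4$ and $H_j$. A germ of type $S_j$,
$B_j$, $C_j$ or $F_4$ is of fold type exactly when its $2$-jet is not planar,
that is, when its umbilic curvature (cf.\ \cite{MN}) is not zero. The fold
type also includes singularities which are not simple.

Hasegawa, Honda, Naokawa, Umehara and Yamada \cite{HHNUY} asked which
invariants of a singular point are \emph{intrinsic}, that is, determined by
the first fundamental form. They found three such invariants of cross caps,
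and exhibited extrinsic ones by bending ruled surfaces. The metrics of cross
caps were studied further in \cite{HHNSUY}, and their realizations by formal
power series were classified in \cite{HNUY1}. For cuspidal edges and
swallowtails, where the singular set is a curve, realization and deformation
theorems are known (cf.\ \cite{K}, \cite{NUY} and \cite{HNUY2}). They rest
on the Cauchy--Kovalevskaya theorem, applied along a curve on which the
second fundamental form does not vanish. At a point of fold type the tangent
plane has no limit, and that method does not apply. We know of no earlier
general result on bending isolated singular points in the classes
(II)--(V).

For regular points there is a classical picture (see the survey \cite{Sa}).
By theorems of E.~E.~Levi and Schilt, a point which is not flat can be bent,
and every isometric copy is reached by a bending, up to congruence. On the
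other hand, Efimov \cite{E} discovered flat points which cannot be bent. We
show that both phenomena occur at singular points, and that the $2$-jet
separates them.

First, every germ of fold type has isometric deformations with infinitely
many parameters, and every germ isometric to it is reached by such a
deformation. The Taylor coefficients of one function of one variable form a
complete system of independent extrinsic invariants
(Theorem~\ref{thm:bend}). Secondly, an analytic metric which agrees to a
finite order with the metric of such a germ is itself induced by a germ of
fold type (Theorem~\ref{thm:real}). This answers, for all singular points of
fold type, the analogue of the problem which \cite{HNUY1} poses for cross
caps. Analyticity is a natural hypothesis here, since smooth metrics need
not be locally realizable even at regular points \cite{O}. As an
application, we bend an injective germ into one with self-intersections
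(Corollary~\ref{cor:top}). So not even the topological type of a singular
point is intrinsic.

We then turn to rigidity. Every germ in the class (IV) is determined up to
congruence by its first fundamental form, so all of its invariants are
intrinsic (Theorem~\ref{thm:cone}). For each $2$-jet in the class (V),
almost every germ with that $2$-jet cannot be bent
(Theorem~\ref{thm:planar}). Thus the hypothesis $a\neq0$ in
\eqref{eq:normal} cannot be dropped. We do not treat cross caps, and we do
not decide the class (III), which contains the generic germs of type $H_j$.

The rotation fields used below are classical, and the comparison of lowest
order terms in Section~\ref{sec:rigid} follows Efimov. The main new
ingredient is a Banach algebra in which the degenerate linearized equation
is solvable without loss of derivatives (Lemma~\ref{lem:linear}). The
estimate is proved by a blow-up argument in the manner of Simon \cite{Si}.

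\section{Rotation fields at singular points}\label{sec:rot}

\begin{definition}
Two germs are \emph{isometric} if they have the same first fundamental form
$E\,du^2+2F\,du\,dv+G\,dv^2$. They are \emph{congruent} if they differ by an
isometry of $\R^3$, reflections being allowed. An \emph{isometric
deformation}, or \emph{bending}, of $f$ is a family $f^t$ $(0\le t\le1)$ of
maps isometric to $f^0=f$, defined on a common neighborhood of the origin
and analytic in $(t,u,v)$. It is \emph{trivial} if all $f^t$ are congruent.
An \emph{infinitesimal bending} is an analytic germ $w$ for which the
symmetric product $df\cdot dw$ vanishes. It is \emph{trivial} if
$w=c\times f+c'$ with constant vectors $c,c'$.
\end{definition}

We say that $f$ has an \emph{isolated complex singularity} if its
holomorphic extension to $(\C^2,0)$ is an immersion away from the origin. We
write $\m$ for the maximal ideal of the ring of analytic function germs, and
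$N:=f_u\times f_v$. For the germ \eqref{eq:normal},
\[
 N=(y'z_v-vz_u,\ -z_v,\ v).
\]
Its components generate the ideal $(u^k,v)\supset\m^k$. So a germ of fold
type has an isolated complex singularity.

\begin{lemma}\label{lem:hartogs}
Suppose that $f$ has an isolated complex singularity.
\begin{enumerate}
\item[(1)] Two analytic vector valued germs $\omega_1,\omega_2$ satisfy
 $\omega_1\times f_v=\omega_2\times f_u$ if and only if
 \begin{equation}\label{eq:omega}
  \omega_1=-(qf_u+rf_v),\qquad \omega_2=pf_u+qf_v
 \end{equation}
 for a triple $T=(p,q,r)$ of analytic functions. This triple is unique.
\item[(2)] If $w$ is an infinitesimal bending, then $dw=\eta\times df$ for an
 analytic germ $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a complex point where $f_u,f_v$ are independent, the linear maps
\[
 (\omega_1,\omega_2)\mapsto\omega_1\times f_v-\omega_2\times f_u,\qquad
 (w_u,w_v)\mapsto df\cdot dw
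\]
from $\C^6$ to $\C^3$ are onto. Their three-dimensional kernels are
parametrized injectively by $T$ and by $\eta$. So $T$ and $\eta$ are
holomorphic on a punctured neighborhood of $0\in\C^2$, and they extend to
the origin by Hartogs' theorem.
\end{proof}

For $T=(p,q,r)$ and a scalar or vector valued function $X$, we set
\[
 \D_TX:=(pX_u+qX_v)_u+(qX_u+rX_v)_v,\qquad \Delta:=pr-q^2 .
\]

\begin{proposition}\label{prop:rot}
Let $f$ be of fold type. The congruence classes of germs $\tilde f$
isometric to $f$ correspond bijectively to the analytic solutions $T$ of
\begin{equation}\label{eq:main}
 \D_Tf+\Delta N=0 .
\end{equation}
The correspondence is given by \eqref{eq:omega} and
\begin{equation}\label{eq:Phi}
 d\tilde f=\Phi\,df,\qquad
 \Phi^{-1}\Phi_u=\omega_1\times{},\qquad \Phi^{-1}\Phi_v=\omega_2\times{},
\end{equation}
where $\Phi$ is an analytic germ with values in $\mathrm{O}(3)$.
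\end{proposition}
\begin{proof}
The integrability conditions of \eqref{eq:Phi} are
\[
 \omega_1\times f_v=\omega_2\times f_u,\qquad
 (\omega_2)_u-(\omega_1)_v+\omega_1\times\omega_2=0 .
\]
By Lemma~\ref{lem:hartogs}, the first is equivalent to \eqref{eq:omega}.
Then $\omega_1\times\omega_2=\Delta N$, and the second becomes
\eqref{eq:main}. So each solution $T$ determines one congruence class. It
remains to show that each $\tilde f$ has exactly one analytic $\Phi$ with
$d\tilde f=\Phi\,df$.

Extend $e_1:=f_u/\sqrt E$ to an analytic orthonormal frame $e_1,e_2,e_3$,
and write
\begin{equation}\label{eq:beta}
 f_v=\frac F{\sqrt E}\,e_1+\beta_2e_2+\beta_3e_3,\qquad
 \beta:=\beta_2+\sqrt{-1}\,\beta_3 .
\end{equation}
Do the same for $\tilde f$. Then $\beta\bar\beta=G-F^2/E
=\tilde\beta\bar{\tilde\beta}$. Since $\beta(0)=0$ and $\beta_v(0)\ne0$, the
germ $\beta$ is prime in the ring of convergent complex power series.
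Replacing $\tilde e_3$ by $-\tilde e_3$ if necessary, we therefore have
$\tilde\beta=\theta\beta$ with $\theta$ analytic and $\theta\bar\theta=1$.
Rotating $\tilde e_2,\tilde e_3$ by $\theta$, we arrange that
$\tilde\beta=\beta$. Then $\Phi e_j:=\tilde e_j$ defines the required field.

A second such field would differ from $\Phi$ by the reflection in the
tangent plane, which would then be continuous at the origin. This is
impossible, because the normal line tends to the $y$-axis along $v=0$ and to
the $z$-axis along $u=0$.
\end{proof}

With respect to the unit normals $N/|N|$ and $\Phi N/|N|$, the second
fundamental forms of $\tilde f$ and $f$ differ by
$|N|(r\,du^2-2q\,du\,dv+p\,dv^2)$. We use the coordinates of
\eqref{eq:normal} and call
\[
 \chi_{\tilde f}(u):=q(u,0)
\]
the \emph{twist function} of $\tilde f$ relative to $f$. It measures the
change of the mixed coefficient of the second fundamental form along the
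$u$-axis.

\section{Isometric deformations of singular points of fold type}
\label{sec:bend}

\begin{theorem}\label{thm:bend}
Let $f$ be a germ of fold type.
\begin{enumerate}
\item[(1)] Two germs isometric to $f$ are congruent if and only if their
 twist functions coincide. For each $n$ there is an $m$ such that their
 $n$-jets are congruent whenever the twist functions have the same $m$-jet.
\item[(2)] For every $m\ge0$ and every real polynomial $\chi(u)$ of degree
 at most $m$, there is a bending $f^t$ of $f$ with
 \[
   \chi_{f^t}(u)=t\chi(u)+O(u^{m+1})\qquad(0\le t\le1).
 \]
 In particular, the $f^t$ are mutually non-congruent if $\chi\ne0$.
\item[(3)] Every germ isometric to $f$ is congruent to the end $f^1$ of a
 bending of $f$.
\end{enumerate}
\end{theorem}

The proof has three steps. We rescale \eqref{eq:main}, solve a linear model,
and apply the contraction principle. A homothety of $\R^3$ with ratio
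$\kappa$ multiplies $b/a$ by $\kappa^{3/2-k}$, and $v\mapsto-v$ changes its
sign. So we may assume $b=a$.

We introduce two more unknowns,
\begin{equation}\label{eq:ds}
 d:=p_u+q_v,\qquad s:=q_u+r_v .
\end{equation}
For use in Section~\ref{sec:inv}, we treat the slightly more general
equation
\begin{equation}\label{eq:general}
 d\,f_u+s\,f_v+pf_{uu}+2qf_{uv}+rf_{vv}+\Delta N=\mathcal R .
\end{equation}
Here $\mathcal R$ is a linear combination of $1,p,q,r,s,d,\Delta$ whose
coefficients are vectors with components in $\m^{2k}$. The case
$\mathcal R=0$ is \eqref{eq:main}. Take the first component, the second
component, and the third minus $z_{vv}$ times the second. The left-hand
sides are
\begin{align}
 &d+(y'z_v-vz_u)\Delta, \label{eq:c1}\\
 &r+vs+y''p+y'd-z_v\Delta, \label{eq:c2}\\
 &(z_{uu}-y''z_{vv})p+(z_v-vz_{vv})s+2z_{uv}q
   +(z_u-y'z_{vv})d+(v+z_vz_{vv})\Delta. \label{eq:c3}
\end{align}
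For a small $\ep>0$, put $\gamma:=\ep^{5k-6}$ and
\[
 u=\ep^6U,\quad v=\ep^{4k}V,\qquad
 (p,q,r,s,d)=(\ep^kP,\ Q,\ \ep^{-k}R,\ \ep^{-5k}S,\ \ep^{2k}D).
\]
Then $\Delta=PR-Q^2$. The functions $v$ and $z_v$ are $O(\ep^{4k})$, and
$z_{uv}=O(\ep^{6k-6})+O(\ep^{4k})$. Since $z_v-vz_{vv}=z_v(u,0)+O(v^2)$, we
also have
\[
 z_v-vz_{vv}=a\ep^{6k}\bigl(U^k+O(\ep)\bigr),\qquad
 z_{uu}-y''z_{vv}=a+O(\ep).
\]
The coefficients of $\mathcal R$ are $O(\ep^{12k})$. We multiply the three
equations by $\ep^{-2k}$, $\ep^k$ and $\ep^{-k}/a$, respectively. In terms
of $W:=(P,Q,R,S,D)$, the system \eqref{eq:ds}, \eqref{eq:general} becomes
\begin{equation}\label{eq:scaled}
\begin{gathered}
 Q_V+\gamma P_U=\ep^{6k}D,\qquad S-R_V-\gamma Q_U=0,\\
 D=\E_1(W),\qquad R+VS=\E_2(W),\qquad P+U^kS=\E_3(W).
\end{gathered}
\end{equation}
The $\E_j$ are polynomials of degree at most two in $W$, and \emph{all their
coefficients are divisible by $\ep$}. More precisely, each coefficient is a
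finite sum of terms $\ep^nU^iV^j\varphi(\ep^6U,\ep^{4k}V)$ with $n\ge1$ and
$\varphi$ analytic.

We next define the function spaces. Put $\mu:=k-2$ and $X:=U^\mu V$. Every
formal power series $A(U,V)$ can be written uniquely as
\[
 A=\sum_{i\in\boldsymbol Z}U^iA_i(X).
\]
For $i<0$, the component $A_i$ vanishes at $X=0$ to order at least
$|i|/\mu$, and it is zero if $\mu=0$. We set
\[
 \Omega:=\{X\in\C\,;\,|X-1|\le2\},\qquad
 \psi(X):=\Re(X-1)+|X-1|-4 .
\]
The function $\psi$ is $2$-Lipschitz, $-4\le\psi\le0$ on $\Omega$, and
$\psi(0)=\psi(1)=-4$. With $i_+:=\max(i,0)$, we define
\[
 |\varphi|_i:=\sup_\Omega|\varphi|\,e^{-\gamma i_+\psi},\qquad
 \|A\|_0:=\sum_i|A_i|_i,\qquad
 \|A\|_1:=\|A\|_0+\|A_V\|_0+\gamma\|A_U\|_0 .
\]
Let $\B^0$ be the space of real series with $\|A\|_0<\infty$ whose
components are holomorphic inside $\Omega$ and continuous on $\Omega$. Let
$\B^1$ consist of those $A\in\B^0$ with $A_U,A_V\in\B^0$. Both are Banach
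algebras, since $\psi\le0$ and $(i+i')_+\le i_++i'_+$. Their elements are
holomorphic on the unit bidisc, where $|A|\le\|A\|_0$ by the maximum
principle on the torus $|U|=|V|=1$.

From now on, constants are independent of $\gamma\in(0,1]$. The norms
$|\cdot|_i$ and $|\cdot|_{i+1}$ are comparable, and
\[
 A_V=\sum U^{i+\mu}A_i',\qquad A_U=\sum U^{i-1}(iA_i+\mu XA_i').
\]
Hence $\|A\|_1$ is comparable to
\begin{equation}\label{eq:norm}
 \sum_i\Bigl((1+\gamma|i|)\,|A_i|_i+|A_i'|_i\Bigr).
\end{equation}
The norms $\|U\|_1$ and $\|V\|_1$ are bounded. So the coefficients of the
$\E_j$ tend to zero in $\B^1$ as $\ep\to0$. For an integer $m\ge0$, the
formula
\[
 \tau_mA:=\sum_{i=0}^mA_i(0)U^i+\sum_{i>m}A_i(1)U^i
\]
defines a bounded projection of $\B^1$ onto its subspace of functions of $U$
alone. Note that $\tau_mA=A(U,0)+O(U^{m+1})$.

\begin{lemma}\label{lem:linear}
Fix $m$, and let $\gamma$ be sufficiently small. For $g_1,g_2\in\B^0$ and
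$h=h(U)\in\B^1$, the problem
\begin{equation}\label{eq:model}
 Q_V-\gamma(U^kS)_U=g_1,\qquad (VS)_V+S-\gamma Q_U=g_2,\qquad \tau_mQ=h
\end{equation}
has a unique solution $Q,S\in\B^1$, and
$\|Q\|_1+\|S\|_1\le C(\|g_1\|_0+\|g_2\|_0+\|h\|_1)$.
\end{lemma}
\begin{proof}
Subtracting $h$ from $Q$, we may assume $h=0$. The problem splits into one
problem for each $i$, which involves only $Q_i$, $S_{i-1}$, $(g_1)_{i+\mu}$
and $(g_2)_{i-1}$. We drop these indices and put $Y:=(Q,S)$, $g:=(g_1,g_2)$
and $\xi:=\gamma i$. The equations are
\begin{equation}\label{eq:ode}
\begin{aligned}
 Q'-\xi S-\gamma\bigl((\mu+1)S+\mu XS'\bigr)&=g_1,\\
 XS'+2S-\xi Q-\gamma\mu XQ'&=g_2 .
\end{aligned}
\end{equation}
The side condition is $Q(0)=0$ for $0\le i\le m$, and $Q(1)=0$ for $i>m$.

\smallskip
\emph{Existence.}
Let a superscript $(j)$ denote the coefficient of $V^j$. The first two
equations of \eqref{eq:model} say that
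\[
 (j+2)S^{(j)}=\gamma\,\partial_UQ^{(j)}+g_2^{(j)},\qquad
 (j+1)Q^{(j+1)}=\gamma\,\partial_U(U^kS^{(j)})+g_1^{(j)} .
\]
So they have exactly one formal solution for each choice of $Q(U,0)$. The
system \eqref{eq:ode} can be solved for $(Q',XS')$ wherever
$\gamma^2\mu^2X\ne1$. Thus $X=0$ is a singular point of the first kind, and
there is no other singular point in $\Omega$. Consequently the formal
solutions converge and continue to $\Omega$, with $Y'$ continuous up to the
boundary. For $i\ge0$, the homogeneous solution with $Q(0)=1$ has
non-negative Taylor coefficients and radius of convergence greater than one.
It therefore satisfies $Q(1)\ge1$, and we can meet the side condition by
adding a multiple of it.

By \eqref{eq:norm}, it remains to prove that every solution satisfying the
side condition obeys
\begin{equation}\label{eq:est}
 (1+|\xi|)|Y|_i+|Y'|_i\le C|g|_i ,
\end{equation}
with $C$ independent of $i$ and of small $\gamma$.

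\smallskip
\emph{The case $i<0$.}
Here we may assume $\mu\geq1$, and $|\cdot|_i$ is the maximum norm. The
function $Y$ vanishes at $0$ to order at least $j:=\lceil|i|/\mu\rceil$.
Map $\Omega$ conformally onto the unit disc, fixing $0$. Applying the
Schwarz lemma to $Y'$ and integrating along radii, we get
$|Y|_i\le C|Y'|_i/j$. So all terms of \eqref{eq:ode} which contain $\xi$ or
$\gamma$ are bounded by $C\gamma|Y'|_i$.

If $XS'+2S=\varphi$, then $S(X)=\int_0^1t\,\varphi(tX)\,dt$, and hence
$|XS'|_i\le2|\varphi|_i$. Since $|X|\ge1$ on $\partial\Omega$, also
$|S'|_i\le2|\varphi|_i$. Thus $|Y'|_i\le C|g|_i+C\gamma|Y'|_i$, which gives
\eqref{eq:est}.

\smallskip
\emph{The case $i\ge0$.}
We first note that
\begin{equation}\label{eq:der}
 |Y'|_i\le C\bigl((1+\xi)|Y|_i+|g|_i\bigr).
\end{equation}
For $|X|\ge1/2$ this follows from \eqref{eq:ode}. For $|X|\le1/2$ it follows
from Cauchy's estimate on a circle of radius $1/(2+2\xi)$. Suppose now that
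\eqref{eq:est} fails. Then there is a sequence of solutions along which
\[
 \gamma\to0,\qquad (1+\xi)|Y|_i=1,\qquad |g|_i\to0,\qquad |Y'|_i\le C .
\]
We pass to subsequences freely.

If $\xi$ is bounded, then $Y$ converges uniformly to a non-zero holomorphic
solution of $Q'=\xi S$, $XS'+2S=\xi Q$, with $Q(0)=0$ or $Q(1)=0$. The
Taylor coefficients of such a solution are non-negative multiples of $Q(0)$.
Hence $Q(0)=0$ in both cases, and the solution is zero, a contradiction.

So $\xi\to\infty$, and the side condition is $Q(1)=0$. Let $X_0$ be a point
where $|Y|e^{-\xi\psi}$ is maximal. We may assume that $X_0$ converges to
some $X_*$. The functions
\[
 Z(w):=\frac{Y(X_0+w/\xi)}{|Y(X_0)|}
\]
and their derivatives are bounded by
$C\exp\xi\bigl(\psi(X_0+w/\xi)-\psi(X_0)\bigr)$. Their domains tend to the
plane or to a closed half-plane containing $0$. They converge to a function
$Z=(Z_1,Z_2)$ with $|Z(0)|=1$ and
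\begin{equation}\label{eq:limit}
 Z_1'=Z_2,\qquad X_*Z_2'=Z_1 .
\end{equation}

Suppose that $\xi(X_0-1)$ is bounded. Then $X_*=1$. After a translation of
$w$, we have $Z_1(0)=0$ and $|Z(w)|\le Ce^{\Re w+|w|}$ on $\C$. By
\eqref{eq:limit}, $Z$ is a multiple of $(\sinh w,\cosh w)$. It is bounded on
the negative real axis, so $Z=0$, a contradiction.

Otherwise $\xi|X_0-1|\to\infty$, and $(X_0-1)/|X_0-1|$ tends to a complex
number $\lambda$ with $|\lambda|=1$. Then $X_*=1+\rho\lambda$ with
$0\le\rho\le2$, and
\[
 |Z(w)|\le C\exp\Re\bigl((1+\bar\lambda)w\bigr).
\]
The domain of $Z$ is $\C$, or else $\rho=2$ and the domain is a half-plane
$\Re(\bar\lambda w)\le c$. By \eqref{eq:limit}, $X_*\ne0$, and $Z$ is a
combination of two exponentials $e^{\pm\zeta w}$ with independent vector
coefficients. The bound forces an exponent which actually occurs to satisfy
\begin{equation}\label{eq:symbol}
 X_*\zeta^2=1,\qquad \zeta=1+\kappa\bar\lambda ,
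\end{equation}
where $\kappa=1$ for the plane and $\kappa\ge1$ for the half-plane.

But \eqref{eq:symbol} is impossible. If $\theta:=\arg\lambda\in(0,\pi)$,
then $0\le\arg X_*<\theta$ and $-\theta<\arg\zeta\le-\theta/2$. Hence
$-2\pi<\arg X_*+2\arg\zeta<0$. The case $\theta\in(-\pi,0)$ is symmetric. If
$\lambda=1$, then $X_*\zeta^2\ge4$. If $\lambda=-1$, then either $\zeta=0$,
or $X_*=-1$ and $\zeta$ is real. This proves \eqref{eq:est}.
\end{proof}

\begin{proposition}\label{prop:solve}
Fix $m$. There is a constant $C$ such that, for every $M>0$ and all
sufficiently small $\ep$, the following holds. For each $h=h(U)\in\B^1$ with
$\|h\|_1\le M$, the system \eqref{eq:scaled} has exactly one solution
$W(h)\in(\B^1)^5$ with $\tau_mQ=h$ and $\|W\|_1\le CM+1$. It depends
analytically on $h$.
\end{proposition}
\begin{proof}
Consider the linear map which sends $W$ to $\tau_mQ$ and the five left-hand
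sides of \eqref{eq:scaled}. The first two of these are regarded as elements
of $\B^0$, and the others as elements of $\B^1$. Eliminating $P$, $R$ and
$D$ gives \eqref{eq:model}. So this map has an inverse whose norm is bounded
independently of $\ep$. The right-hand sides of \eqref{eq:scaled} are
polynomial maps on $(\B^1)^5$ whose coefficients tend to zero with $\ep$.
The contraction principle and the analytic implicit function theorem give
the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bend}]
Here $\mathcal R=0$. Let $T$ be any analytic solution of \eqref{eq:main}. By
\eqref{eq:c1}, $d$ lies in the ideal $(u^k,v)$. By \eqref{eq:c3}, $p$ then
lies in $(u^{k-1},v)$. So the rescaled function $W$ is a power series in
$\ep$ without negative powers, and $\|W\|_1$ stays bounded as $\ep\to0$.

(1) Let $W$ and $\hat W$ come from two different solutions $T$ and $\hat T$.
Let $\ep^l(P,Q,R,S,D)$ be the lowest order term of $W-\hat W$. Its entries
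are polynomials in $U,V$, and \eqref{eq:scaled} gives
\[
 Q_V=0,\qquad S=R_V,\qquad D=R+VS=P+U^kS=0 .
\]
Hence $2S+VS_V=0$, and so $S=R=P=0$. Thus $Q=Q(U)$ is not zero, and the
difference of the twist functions has order exactly $l/6$. In particular
they are different. If they have the same $m$-jet, then $l>6m$, so
$T-\hat T$ vanishes to an order which tends to infinity with $m$. Both
assertions now follow from Proposition~\ref{prop:rot}.

(2) The functions $h^t:=t\chi(\ep^6U)$ are bounded in $\B^1$ as $\ep\to0$.
Fix a small $\ep$. Then $W(h^t)$ gives solutions $T^t$ of \eqref{eq:main} on
a fixed neighborhood of the origin. They are analytic in $(t,u,v)$, and
$T^0=0$ by uniqueness. They satisfy $q^t(u,0)=t\chi(u)+O(u^{m+1})$.
Integrating \eqref{eq:Phi} with $\Phi(0)$ the identity, we obtain the
bending.

(3) Let $W$ come from the given germ, and put $h:=\tau_0Q$. For a large $M$
and all small $\ep$, we have $\|h\|_1\le M$ and $\|W\|_1\le CM+1$. So
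$W=W(h)$, and the family $W(th)$ gives the bending.
\end{proof}

\begin{remark}
The theorem prescribes an arbitrary finite jet of the twist function. We do
not claim that every convergent series is a twist function. In
Lemma~\ref{lem:linear}, the data of high degree are imposed at $X=1$, and
the proof of \eqref{eq:est} depends on this choice.
\end{remark}

\section{Metrics and invariants of singular points of fold type}
\label{sec:inv}

The same equations show that the realizability of a metric by a germ of fold
type depends only on a finite jet.

\begin{theorem}\label{thm:real}
Let $f$ be as in \eqref{eq:normal}. Let $\hat E,\hat F,\hat G$ be analytic
germs which agree with the coefficients $E,F,G$ of $f$ modulo $\m^{5k+2}$.
Then $\hat E\,du^2+2\hat F\,du\,dv+\hat G\,dv^2$ is the first fundamental
form of an analytic germ of fold type with the same $2$-jet as $f$.
\end{theorem}
\begin{proof}
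We use the frame in \eqref{eq:beta}, and regard $\beta$ as the column vector
$(\beta_2,\beta_3)^\top$. Its entries generate the same ideal as those of
$N$, and this ideal contains $\m^k$. So there is a symmetric matrix $A$ with
entries in $\m^{3k+2}$ such that
\[
 \hat G-\hat F^2/\hat E=\beta^\top(1+A)\beta .
\]
Put $\hat\beta:=(1+A)^{1/2}\beta$ and
\[
 \alpha_1:=\sqrt{\hat E}\,e_1,\qquad
 \alpha_2:=\frac{\hat F}{\sqrt{\hat E}}\,e_1+\hat\beta_2e_2+\hat\beta_3e_3 .
\]
The form $\alpha:=\alpha_1du+\alpha_2dv$ induces the given metric, and it
agrees with $df$ modulo $\m^{3k+2}$. We look for a field $\Phi$ of rotations
such that $\Phi\alpha$ is closed. With $\omega_1,\omega_2$ as in
\eqref{eq:Phi}, the conditions are
\begin{equation}\label{eq:real}
 \omega_1\times\alpha_2-\omega_2\times\alpha_1=(\alpha_1)_v-(\alpha_2)_u,
 \qquad(\omega_2)_u-(\omega_1)_v+\omega_1\times\omega_2=0 .
\end{equation}
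The right-hand side of the first equation has components in
$\m^{3k+1}\subset\m^{2k+1}(\hat\beta_2,\hat\beta_3)$. So this equation has a
solution $\omega_1^0,\omega_2^0$ with components in $\m^{2k+1}$: we choose
$\omega_1^0$ to match the $e_1$-component, and then $\omega_2^0$ to match
the rest. For any $T$, the vectors
\[
 \omega_1:=\omega_1^0-(q\alpha_1+r\alpha_2),\qquad
 \omega_2:=\omega_2^0+p\alpha_1+q\alpha_2
\]
also solve it. The second equation of \eqref{eq:real} then has the form
\eqref{eq:general}, and Proposition~\ref{prop:solve} with $m=0$ and $h=0$
provides a solution.

We normalize $\Phi(0)$ to be the identity and define $\hat f$ by
$d\hat f=\Phi\alpha$. The singular point of $\hat f$ is isolated, like the
zero of $\hat\beta$. We have $q(0)=0$, and \eqref{eq:c1}--\eqref{eq:c3} give
$p(0)=r(0)=0$. So $d\Phi(0)=0$, and $\hat f$ has the same $2$-jet as $f$.
\end{proof}

In particular, suppose that an analytic metric is induced by a formal power
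series of the form \eqref{eq:normal}. Applying Theorem~\ref{thm:real} to a
Taylor polynomial of high degree, we see that it is induced by an analytic
germ.

A germ isometric to a cross cap is again a cross cap (cf.\ \cite{HHNUY}).
For singular points of fold type, the situation is quite different.

\begin{corollary}\label{cor:top}
The injective germ
\[
 f(u,v)=\Bigl(u,\ \frac{v^2}2,\ \frac{u^2}2+u^2v+v^5\Bigr)
\]
can be bent into a germ with two curves of self-intersection. In particular,
the topological type of an isolated singular point is not intrinsic.
\end{corollary}
\begin{proof}
The odd part in $v$ of the third component is $v(u^2+v^4)$, so $f$ is
injective. By Theorem~\ref{thm:bend}, for any $c\in\R$ we can bend $f$ into
a germ $\tilde f$ with $q(0)=c$. Give $u,du$ the weight $2$ and $v,dv$ the
weight $1$, and write $O_n$ for terms of weight at least $n$. By
\eqref{eq:c1} and \eqref{eq:c2}, $d=O_3$ and $r=O_1$. The third component of
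\eqref{eq:general} then reads
\[
 (1+2v)p+4uq-vq^2=O_3 .
\]
Together with $p_u+q_v=d$, this yields
\[
 q=c+4cv+O_2,\qquad p=c^2v+6c^2v^2-4cu+O_3 .
\]
By \eqref{eq:omega}, the form $\omega_1du+\omega_2dv$ is the differential of
$(\vartheta_1,\vartheta_2,0)$ modulo $O_4$, where
\[
 \vartheta_1=-cu+\frac{c^2}2v^2-4cuv+2c^2v^3,\qquad
 \vartheta_2=\frac c2v^2+\frac{4c}3v^3 .
\]
So $\Phi=1+(\vartheta_1,\vartheta_2,0)\times{}+O_4$. Integrating
$d\tilde f=\Phi\,df$, we get $\tilde f=(u,v^2/2,\tilde z)+O_6$ with
\[
 \tilde z=\frac12\Bigl(u-\frac c2v^2\Bigr)^2
 +v\Bigl(u^2-\frac{4c}3uv^2+\Bigl(1+\frac{2c^2}5\Bigr)v^4\Bigr).
\]
A coordinate change $(u,v)\mapsto(u+O_6,v+O_5)$ brings the first two
components into the form \eqref{eq:normal}, and it does not affect
$\tilde z$ modulo $O_6$. Take $c=5$ and put $w:=v^2$. The equation
$\tilde f(u,v)=\tilde f(u,-v)$, for $v\ne0$, becomes
\[
 (u-3w)\Bigl(u-\frac{11}3w\Bigr)+O(u,w)^3=0 .
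\]
It defines two curves issuing from the origin into the half-plane $w>0$.
\end{proof}

\section{Rigid singular points}\label{sec:rigid}

\begin{theorem}\label{thm:cone}
Let $f$ be a germ of corank two whose $2$-jet is not planar. Then every germ
isometric to $f$ is congruent to $f$. If the two germs are only of class
$C^\infty$, then their Taylor series are congruent.
\end{theorem}

\begin{theorem}\label{thm:planar}
Fix a planar $2$-jet of a singular germ. In the space of cubic maps
$\R^2\to\R^3$, there is a countable union $\Sigma$ of proper algebraic
subsets with the following property. Suppose that $f$ has the given $2$-jet
and an isolated complex singularity, and that its cubic part is not in
$\Sigma$. Then all infinitesimal bendings and all bendings of $f$ are
trivial.
\end{theorem}

The set $\Sigma$ has measure zero. Every finitely determined germ has an
isolated complex singularity, and in these dimensions the other germs form a
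set of infinite codimension (cf.\ \cite{W}). In this sense,
Theorem~\ref{thm:planar} applies to almost every germ with the given
$2$-jet.

We call a triple of complex homogeneous polynomials in $u,v$ \emph{$n$-rigid}
if no non-zero $T$, homogeneous of degree $n$, satisfies $\D_TX=0$ for all
three members $X$. This is a Zariski open condition on the coefficients. It
depends only on the span of the triple, and it is invariant under complex
linear changes of $(u,v)$.

\begin{lemma}\label{lem:triples}
The following triples are $n$-rigid for every $n\ge0$:
\begin{enumerate}
\item[(a)] three distinct monomials of the same positive degree;
\item[(b)] $(u^2,uv,v^3)$;
\item[(c)] $(u^l,u^{l'},v^3-3u^2v)$, where $1\le l<l'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a triple of monomials, the equations split according to the bidegree. So
it suffices to consider
\[
 T=(Au^{I+1}v^{J-1},\ Bu^Iv^J,\ Cu^{I-1}v^{J+1}),\qquad I+J=n,\quad I,J\ge-1,
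\]
where a coefficient is zero if its monomial has a negative exponent. Then
$\D_T(u^iv^j)=\varphi(i,j)\,u^{I+i-1}v^{J+j-1}$, where
\[
 \varphi(i,j):=(I+i)(iA+jB)+(J+j)(iB+jC).
\]

(a) The polynomial $\varphi$ has degree at most two, and it vanishes at
three points of a line $i+j=l>0$. So it vanishes on this line. It is
invariant under $(i,j)\mapsto(-I-i,-J-j)$, so it also vanishes on the line
$i+j=-n-l$. Finally, it vanishes at the origin, which lies on neither line.
Hence $\varphi=0$ and $T=0$.

(b) The equations $\varphi(2,0)=\varphi(0,3)=0$ give $A=-JB/(I+2)$ and
$C=-IB/(J+3)$. Then $\varphi(1,1)=0$ becomes
\[
 \Bigl(2+\frac J{I+2}+\frac{2I}{J+3}\Bigr)B=0 .
\]
So $B=0$ if $I,J\ge0$. If $I$ or $J$ is $-1$, then $B=0$ by convention. In
both cases $T=0$.

(c) We have $\D_T(u^l)=lu^{l-2}\bigl(u(p_u+q_v)+(l-1)p\bigr)$. So the first
two equations give $p=0$ and $q=Bu^n$ for a constant $B$. For
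$Z:=v^3-3u^2v$, the third equation is then
$\partial_v\bigl((qZ)_u+qZ_u+rZ_v\bigr)=0$. Hence
\[
 (qZ)_u+qZ_u+rZ_v=cu^{n+2}
\]
for a constant $c$. At the points $(1,\pm1)$ we have $Z_v=0$, and this reads
$\mp(2n+12)B=c$. So $B=c=0$, and then $r=0$.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $f$ have an isolated complex singularity. Suppose that, in some linear
coordinates on $\R^3$, the lowest order terms of its three components form a
triple which is $n$-rigid for every $n$. Then all infinitesimal bendings and
all bendings of $f$ are trivial.
\end{lemma}
\begin{proof}
Let $w$ be an infinitesimal bending. By Lemma~\ref{lem:hartogs},
$dw=\eta\times df$. Since this form is closed, $\omega_1:=\eta_u$ and
$\omega_2:=\eta_v$ have the form \eqref{eq:omega}. The identity
$\eta_{uv}=\eta_{vu}$ says that $\D_Tf=0$. If $T\ne0$, then its lowest order
part annihilates the triple, contrary to the hypothesis. So $\eta$ is
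constant, and $w$ is trivial.

Now let $f^t$ be a bending. If $f^t=f+t^jw+O(t^{j+1})$, then $w$ is an
infinitesimal bending, and so it can be removed by a family of rigid
motions. Repeating this, we see that all $t$-derivatives of
$|f^t(x)-f^t(x')|^2$ vanish at $t=0$, for any points $x,x'$ near the origin.
By analyticity these distances are constant, and the bending is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\tilde f$ be isometric to $f$, with $\tilde f(0)=0$. Then
$d\tilde f(0)=0$. The second differentials at the origin define linear maps
$H,\tilde H:\mathrm{Sym}^2\R^2\to\R^3$, and $H$ is an isomorphism by
hypothesis. Comparing the quadratic terms of the two metrics, we get
$|H(x\cdot x')|=|\tilde H(x\cdot x')|$ for all $x,x'\in\R^2$. The symmetric
products $x\cdot x'$ form a set with non-empty interior. So $\tilde HH^{-1}$
is orthogonal, and we may assume that $f$ and $\tilde f$ have the same
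quadratic part $f_2$.

Suppose that the Taylor series of $\tilde f-f$ is not zero, and let $w$ be
its lowest order term, which has degree at least three. The lowest order
term of the difference of the metrics gives $df_2\cdot dw=0$. Up to a linear
map of $\R^3$, we have $f_2=(u^2,uv,v^2)$, and this map has an isolated
complex singularity. By Lemmas~\ref{lem:triples}(a) and \ref{lem:inf},
$w=c\times f_2+c'$. This contradicts the degree of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Choose linear coordinates on $\R^3$ in which the non-zero components of the
$2$-jet have linearly independent lowest order terms. There are at most two
such components. If one of these terms is linear, we may assume that it is
$u$. The remaining components of $f$ begin with their cubic terms. So we
have to consider triples of the forms
\[
 (u,X,Z),\quad (u,Z,Z'),\quad (X,X',Z),\quad (X,Z,Z'),\quad (Z,Z',Z''),
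\]
where $X,X'$ are fixed quadratic forms and $Z,Z',Z''$ are arbitrary cubic
forms.

Fix $n$. We claim that in each case some complex choice of the cubic forms
gives an $n$-rigid triple. For the second and fifth cases, this follows from
(c) and (a) of Lemma~\ref{lem:triples}. For the first and fourth cases,
choose $\kappa$ with $X(1,\kappa)\ne0$. Then $X(u,\kappa u+\delta v)$ tends
to a non-zero multiple of $u^2$ as $\delta\to0$, so the claim follows from
(c) and openness. In the third case, the pencil spanned by $X,X'$ is
equivalent over $\C$ to $\langle u^2,uv\rangle$ or to
$\langle u^2,v^2\rangle$. The latter is equivalent to
$\langle u^2,uv+\delta v^2\rangle$ for every $\delta\ne0$. So the claim
follows from (b) and openness.

Consequently, the real cubic parts for which the triple is not $n$-rigid
form a proper algebraic subset $\Sigma_n$. We put
$\Sigma:=\bigcup_n\Sigma_n$ and apply Lemma~\ref{lem:inf}.
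\end{proof}

\begin{remark}
In the class (III), the lowest order terms of $f$ span
$\langle u,uv,u^2\rangle$. This triple is annihilated by $T=(0,0,u^n)$, so
the argument of this section does not apply. On the other hand, $f$ has no
normal form \eqref{eq:normal}, and Section~\ref{sec:bend} does not apply
either. We do not know whether a generic germ in this class can be bent.
\end{remark}

\begin{thebibliography}{99}
\bibitem{E} N.~V.~Efimov,
 \emph{Qualitative problems of the theory of deformation of surfaces},
 Uspekhi Mat. Nauk \textbf{3} (1948), no.~2, 47--158.
\bibitem{HHNSUY} M.~Hasegawa, A.~Honda, K.~Naokawa, K.~Saji, M.~Umehara and
 K.~Yamada, \emph{Intrinsic properties of surfaces with singularities},
 Internat. J. Math. \textbf{26} (2015); arXiv:1409.0281.
\bibitem{HHNUY} M.~Hasegawa, A.~Honda, K.~Naokawa, M.~Umehara and K.~Yamada,
 \emph{Intrinsic invariants of cross caps},
 Selecta Math. (N.S.) \textbf{20} (2014), 769--785; arXiv:1207.3853.
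\bibitem{HNUY1} A.~Honda, K.~Naokawa, M.~Umehara and K.~Yamada,
 \emph{Isometric realization of cross caps as formal power series and its
 applications}, Hokkaido Math. J. \textbf{48} (2019); arXiv:1601.06265.
\bibitem{HNUY2} A.~Honda, K.~Naokawa, M.~Umehara and K.~Yamada,
 \emph{Isometric deformations of wave fronts at non-degenerate singular
 points}, Hiroshima Math. J. \textbf{50} (2020); arXiv:1710.02999.
\bibitem{K} M.~Kossowski,
 \emph{Realizing a singular first fundamental form as a nonimmersed surface
 in Euclidean $3$-space}, J. Geom. \textbf{81} (2004), 101--113.
\bibitem{MN} L.~F.~Martins and J.~J.~Nu\~no-Ballesteros,
 \emph{Contact properties of surfaces in $\R^3$ with corank $1$
 singularities}, Tohoku Math. J. \textbf{67} (2015), 105--124.
\bibitem{M} D.~Mond,
 \emph{On the classification of germs of maps from $\R^2$ to $\R^3$},
 Proc. London Math. Soc. \textbf{50} (1985), 333--369.
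\bibitem{NUY} K.~Naokawa, M.~Umehara and K.~Yamada,
 \emph{Isometric deformations of cuspidal edges},
 Tohoku Math. J. \textbf{68} (2016); arXiv:1408.4243.
\bibitem{O} OpenAI,
 \emph{A smooth metric with no local isometric immersion into three-space},
 preprint (2026), github.com/openai/math.
\bibitem{Sa} I.~Kh.~Sabitov, \emph{Local theory of bendings of surfaces},
 in: Geometry III, Encyclopaedia Math. Sci. \textbf{48}, Springer, 1992.
\bibitem{Si} L.~Simon, \emph{Schauder estimates by scaling},
 Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.
\bibitem{W} C.~T.~C.~Wall, \emph{Finite determinacy of smooth map-germs},
 Bull. London Math. Soc. \textbf{13} (1981), 481--539.
\end{thebibliography}
\end{document}
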